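# Exponentially many cycle double covers in every 2-connected graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 2-connected graph with $n$ vertices and $m$ edges has at least $2^{\varepsilon(m-n-1)}$ cycle double covers, where $\varepsilon>0$ is an absolute constant. For cubic graphs we obtain the explicit bound $2^{(n-2)/129}$. In every simple 2-connected cubic graph other than $K_4$, a constant proportion of all covers have at most $n/2$ cycles. We also prove the Hušek–Šámal conjecture, with its sharp exponent, for girth at least 18.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A *cycle* is a connected 2-regular subgraph. A *cycle double cover* (CDC) is a multiset of cycles covering each edge exactly twice; these are also called circuit double covers. Let $\nu(G)$ be the number of CDCs of $G$. Logarithms are to base 2.

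### Previous results

Hušek and Šámal [HS1] conjectured that every 2-connected cubic graph on $n$ vertices has $\nu(G)\ge 2^{n/2-1}$, which would be sharp. They proved an exponential bound for planar cubic graphs. They also proved a $2^{\Omega(\sqrt n)}$ bound for cubic graphs embedded in a fixed surface with representativity at least 4.

Jooken, Seamone and Zamfirescu [JSZ] counted CDCs with few cycles. For cubic graphs they obtained $2^{\Omega(\sqrt n)}$ such covers, assuming the Strong Embedding Conjecture. They asked whether the conjectured bound extends to all 2-connected graphs of minimum degree at least 3.

In July 2026 OpenAI [OAI] proved that every bridgeless graph has a CDC; see also [Oum]. Building on that proof, Hušek and Šámal [HS2] established:

- their conjecture for 3-edge-colourable cubic graphs;
- a $2^{\Omega(n)}$ bound for 3-connected cubic graphs of girth at least 16.

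To our knowledge these are the best previous bounds. They leave open whether the number of CDCs is always exponential, even for cubic graphs.

### New results

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ such that every 2-connected graph $G$ with $n$ vertices and $m$ edges satisfies*
$$\nu(G)\ge 2^{\varepsilon(m-n-1)}.$$
*In particular, minimum degree at least 3 implies $\nu(G)\ge 2^{\varepsilon(n/2-1)}$.*

For bounded maximum degree the exponent has the right order. Indeed, after suppressing vertices of degree 2 there are $O(m-n+1)$ vertices, and a CDC is determined by boundedly many choices at each.

**Theorem 2.** *Let $G$ be a connected bridgeless cubic graph on $n$ vertices.*

*(a) $\nu(G)\ge 2^{(n-2)/129}$.*

*(b) If $G$ has girth at least 18, then $\nu(G)>2^{n/2}$.*

Bondy conjectured that every simple 2-connected cubic graph other than $K_4$ has a CDC with at most $n/2$ cycles. Lai, Yu and Zhang [LYZ] proved this for all such graphs that have a CDC, so it is now a theorem. We prove its counting version.

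**Theorem 3.** *There is an absolute constant $\beta>0$ such that every simple 2-connected cubic graph $G\neq K_4$ on $n$ vertices has at least $\beta\nu(G)\ge\beta\,2^{(n-2)/129}$ CDCs with at most $n/2$ cycles.*

We do not prove the sharp bound $2^{n/2-1}$ in general, and our $\varepsilon$ is very small.

### Method

The proof in [OAI] turns each nowhere-zero $\mathbb F_2^3$-flow into a CDC. There are exponentially many flows, but one CDC can account for all of them, as the faces of a plane graph do.

Our main tool, Proposition 5, shows that if there are few CDCs, then the cycles of one of them span almost the whole cycle space. Such a cover either falls into many pieces or has a dual graph of small genus. In both cases we modify it in exponentially many ways.

## 2. Preliminaries

We write $\operatorname{eg}$ for Euler genus. A simple graph with $v$ vertices and Euler genus at most $\gamma$ has at most $3v+3\gamma$ edges, and at most $2v+2\gamma$ if it is bipartite. We use two known theorems throughout.

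- **The 8-flow theorem** (Jaeger [J], Kilpatrick). Every bridgeless graph has a nowhere-zero $\mathbb F_2^3$-flow.
- **Additivity** (Miller [M], Archdeacon; see [JW, Lemma 2]). If two graphs share at most two vertices, the Euler genus of their union is at least the sum of their Euler genera.

As in [JW], we will apply additivity to neighbourhoods of vertices.

### The dual graph of a cover

Let $G=(V,E)$ be connected, with binary cycle space $Z$, and let $\mathcal C$ be a CDC with $c$ members. Its *dual* $D=D(\mathcal C)$ is the simple graph on these members in which two are adjacent when they share an edge. Two copies of a repeated cycle are different vertices of $D$.

Let $k=k(\mathcal C)$ be the number of components of $D$, and let $R(\mathcal C)\subseteq Z$ be the span of $\mathcal C$. A subfamily sums to zero exactly when it is a union of components of $D$. Hence
$$g(\mathcal C):=\dim Z/R(\mathcal C)=m-n+1-c+k. \tag{1}$$

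Glue a disc along each member of $\mathcal C$, and split each vertex into one copy for each component of its link. This gives $k$ closed surfaces with $n'\ge n$ vertices in total, in which $D$ embeds. By Euler's formula their Euler genera sum to
$$g+k-1-(n'-n). \tag{2}$$
In particular $\operatorname{eg}(D)\le g+k-1$.

If $G$ is cubic, each pair of edges at a vertex lies in exactly one member of $\mathcal C$. So no cycle is repeated, $k=1$ and $n'=n$. In this case $g=n/2+2-c$ is the Euler genus of the surface.

### Labelled covers

Let $\Gamma$ be a finite vector space over $\mathbb F_2$. A *$\Gamma$-cover* assigns a two-element set $P_e\subseteq\Gamma$ to each edge, so that $\{e:a\in P_e\}\in Z$ for every $a\in\Gamma$. Its *flow* is $f(e)=\sum_{a\in P_e}a$, which is a nowhere-zero $\Gamma$-flow.

A proper colouring of $D(\mathcal C)$ by $\Gamma$ gives a $\Gamma$-cover. Every $\Gamma$-cover arises this way, by decomposing its colour classes into cycles.

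We say that $\mathcal C$ *supports* $f$ if some proper colouring of $D(\mathcal C)$ has flow $f$. In that case $f\in R(\mathcal C)\otimes\Gamma$. The flow determines the colouring up to a translation on each component of the dual. Thus
$$\text{each CDC }\mathcal C\text{ gives at most }|\Gamma|^{k(\mathcal C)}\ \Gamma\text{-covers with a prescribed flow.}\tag{3}$$

The next lemma is the main result of [OAI]. We include its proof for completeness.

**Lemma 4.** *Let $\Gamma=\mathbb F_2^3$. Every nowhere-zero $\Gamma$-flow $f$ on a graph is the flow of a $\Gamma$-cover. In particular, every bridgeless graph has a CDC.*

*Proof.* At a vertex of degree at least 4, move two edges to a new vertex. If their values differ, join the new vertex to the old one by an edge carrying their sum. A cover of the new graph restricts to a cover of the old one, so we may assume that all degrees are 2 or 3. On a component that is a cycle, take $P_e=\{0,f(e)\}$. In the other components, suppress the vertices of degree 2. No loop appears, since there is no bridge. So we may assume that the graph is cubic.

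For $e\ni v$, let $y_{v,e}$ be the value of $f$ on another edge at $v$. It is well defined modulo $\langle f(e)\rangle$. For any $t_v\in\Gamma$, the three pairs $t_v+y_{v,e}+\langle f(e)\rangle$ are the two-element subsets of a three-element set. It therefore suffices to solve
$$t_u+t_v\equiv y_{u,e}+y_{v,e}\pmod{\langle f(e)\rangle}\qquad(e=uv).$$

By duality we must show that $\sum_v\sum_{e\ni v}\eta_e(y_{v,e})=0$ whenever the functionals $\eta_e\in\Gamma^*$ satisfy $\eta_e(f(e))=0$ and $\sum_{e\ni v}\eta_e=0$. These conditions force the six numbers $\eta_e(f(e'))$, for distinct $e,e'$ at $v$, to have a common value $b_v$. The inner sum equals $b_v$.

If $b_v=1$, all three functionals at $v$ are nonzero. If $b_v=0$, they lie in a one-dimensional space and sum to zero, so an even number of them are nonzero. Thus, modulo 2, $\sum_v b_v$ counts each nonzero $\eta_e$ twice. ∎

## 3. Few covers force a cover with small $g$

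For a connected bridgeless graph $G$, put
$$L=\log\nu(G),\qquad p=\max_{\mathcal C}k(\mathcal C).$$
For cubic graphs $p=1$.

**Proposition 5.** *Summing over the CDCs with 8-colourable dual, we have*
$$\sum_{\mathcal C}2^{-4g(\mathcal C)/7}\ \ge\ 2^{-3(p-1)/7}.$$
*Consequently, one of these CDCs satisfies $4g(\mathcal C)\le 7L+3(p-1)$.*

*Proof.* Let $\Gamma=\mathbb F_2^3$, and let $\mathcal F\ne\emptyset$ be the set of nowhere-zero $\Gamma$-flows. For an edge $e$, let $\bar e\in Z^*$ be evaluation at $e$. For $f\in\mathcal F$ and $a\in\Gamma\setminus\{0\}$, put
$$M_a=f^{-1}(a),\qquad W_a=\operatorname{span}\{\bar e:e\in M_a\},\qquad Z_a=W_a^\perp.$$
So $Z_a$ consists of the even subgraphs avoiding $M_a$. Define
$$\Phi:\bigoplus_{a\ne0}W_a\to Z^*\otimes\Gamma,\qquad (w_a)\mapsto\sum_a w_a\otimes a,$$
and let $\kappa(f)=\dim\ker\Phi$.

**Step 1: if $\kappa(f)$ is large, many CDCs support $f$.** Let $T$ be the space of maps $t:V\to\Gamma$ with $t_u+t_v\in\langle f(e)\rangle$ for every edge $e=uv$. It acts on the $\Gamma$-covers with flow $f$ by
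$$P_e\mapsto P_e+t_u=P_e+t_v.$$
The result is a cover because all pairs at a given vertex are translated by the same vector. The stabiliser of any cover is
$$T_0=\{t: t_v\in\langle f(e)\rangle\text{ whenever }e\ni v\}.$$

For $t\in T$ let $X(t)=\{uv\in E:t_u\ne t_v\}$, and define the linear map
$$\Psi(t)=\Big(\sum_{e\in X(t)\cap M_a}\bar e\Big)_{a\neq0}.$$
A set $X\subseteq E$ has the form $X(t)$ exactly when $\sum_{e\in X\cap z}f(e)=0$ for all $z\in Z$. This condition says that $\sum_{e\in X}\bar e\otimes f(e)=0$. So the image of $\Psi$ is $\ker\Phi$.

If $t\in T_0$, then $X(t)\cap M_a$ is the edge cut around $\{v:t_v=a\}$, so $\Psi(t)=0$. The eight constant maps also lie in $\ker\Psi$. If $f$ is not constant, no nonzero constant map lies in $T_0$, and so $|T/T_0|\ge 2^{\kappa(f)+3}$. If $f$ is constant, then $\kappa(f)=0$.

In both cases Lemma 4 and (3) show that the number $\sigma(f)$ of CDCs supporting $f$ satisfies
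$$\sigma(f)\ge\max\{1,\,2^{\kappa(f)-3(p-1)}\}\ge 2^{(\kappa(f)-3(p-1))/7}.\tag{4}$$

**Step 2: a subspace of large codimension contains few flows with small $\kappa$.** Let $R\subseteq Z$ be a subspace of codimension $g$. Put $H=R^\perp$ and $\mathcal F_R=\mathcal F\cap(R\otimes\Gamma)$. For $f\in\mathcal F$ let
$$d_a(f)=\dim Z_a/(Z_a\cap R)=g-\dim(W_a\cap H).$$
The map $\Phi$ sends $\bigoplus_a(W_a\cap H)$ into $H\otimes\Gamma$, which has dimension $3g$. Hence $\sum_a\dim(W_a\cap H)\le 3g+\kappa(f)$. There are seven values of $a$, so
$$\sum_a d_a(f)\ge 4g-\kappa(f).\tag{5}$$

Fix $a$, and partition $\mathcal F$ into classes of flows that agree modulo $\langle a\rangle$. The class of $f$ is $\{f+az:z\in Z_a\}$, and $M_a$ is constant on it. (This way of varying a flow also appears in [HS2].) If $f\in\mathcal F_R$, exactly a proportion $2^{-d_a(f)}$ of its class lies in $\mathcal F_R$. Therefore
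$$\sum_{f\in\mathcal F_R}2^{d_a(f)}\le|\mathcal F|.$$
Averaging over $a$, and using convexity and (5), gives
$$\sum_{f\in\mathcal F_R}2^{-\kappa(f)/7}\le 2^{-4g/7}|\mathcal F|.\tag{6}$$

**Step 3: double counting.** By (4), and by (6) with $R=R(\mathcal C)$,
$$2^{-3(p-1)/7}|\mathcal F|\le\sum_{f\in\mathcal F}\sigma(f)2^{-\kappa(f)/7}\le\sum_{\mathcal C}2^{-4g(\mathcal C)/7}|\mathcal F|.\qquad∎$$

## 4. Cubic graphs

### Small cuts

We use the standard product formulas (see [HS1]).

Suppose a connected bridgeless cubic graph $G$ has a 2-edge-cut. Complete each side to a cubic graph $G_i$ by adding an edge. A CDC of $G$ amounts to CDCs $\mathcal C_i$ of the $G_i$, together with one of the two ways of pairing the cycles through the new edges. Thus
$$\nu(G)=2\nu(G_1)\nu(G_2),\qquad g(\mathcal C)=g(\mathcal C_1)+g(\mathcal C_2).\tag{7}$$

A 3-edge-cut is *nontrivial* if both sides have more than one vertex. Contracting either side gives cubic graphs $G_1,G_2$. Each pair of cut edges lies in exactly one member of any CDC, so
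$$\nu(G)=\nu(G_1)\nu(G_2).\tag{8}$$

### Short cycles

Hušek and Šámal [HS1] obtained stronger reductions for 4-cycles and 5-cycles by linear programming. The following version suffices for us and can be checked by hand.

**Lemma 6.** *Let $C$ be an induced cycle of length $\ell\in\{4,5\}$ in a simple cubic graph $G$. For $e\in E(C)$, let $G_e$ be obtained by deleting the two edges of $C$ adjacent to $e$. Then*
$$\nu(G)\ge\frac54\cdot\frac1\ell\sum_{e\in E(C)}\nu(G_e).$$

*Proof.* Number the vertices of $C$ as $1,\dots,\ell$ in cyclic order. Take a CDC of $G$ or of some $G_e$, and delete the edges of $C$ from its members. What remains is its *trace*: some cycles disjoint from $C$, and $\ell$ paths meeting $C$ exactly in their ends.

Each vertex of $C$ is an end of two paths. These share their first edge and then diverge, so they are distinct and cannot lie in a common cycle. The pairs of ends of the paths form a 2-regular loopless multigraph $\Lambda$ on $V(C)$.

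Fix a trace. Let $N$ and $N_e$ count the CDCs of $G$ and of $G_e$ with this trace. It suffices to prove that $N\ge\frac5{4\ell}\sum_eN_e$.

*Upper bounds on $N_e$.* In $G_e$, the edges of $C$ that remain are $e$ and a path with $\ell-3$ edges. A cycle meets that path in at most one subpath. So a CDC with the given trace is determined by how the path ends are paired across $e$, and $N_e\le2$.

If the ends of $e$ are adjacent in $\Lambda$, a path joining them must be paired with itself. If they have a common neighbour in $\Lambda$, the two paths to that neighbour cannot be paired with each other. Either condition gives $N_e\le1$, and both together give $N_e=0$.

*A lower bound on $N$.* Orient each component of $\Lambda$ cyclically. Close each path directed from $i$ to $j$ using the arc of $C$ that runs from $i$ to $j$ in the positive direction.

The arcs belonging to a component with $s$ edges cover every edge of $C$ the same number $w$ of times, where $1\le w\le s-1$. Reversing the component replaces $w$ by $s-w$. Since $\ell\le5$, we can make the total coverage 1 or 2. If it is 1, add $C$ itself. Thus $N\ge1$.

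*Case 1: $\Lambda$ is disconnected.* Both orientations of a component of length 2 have $w=1$, and they give different CDCs. If $\ell=4$, then $N\ge4$, which suffices. If $\ell=5$, then $N\ge2$. Moreover, some edge $e$ of $C$ has both ends in the triangle of $\Lambda$, so $N_e=0$. Hence $\sum_eN_e\le8$, which suffices.

*Case 2: $\Lambda$ is connected.* Every $N_e$ is at most 1, so we are done if some $N_e$ is zero. Otherwise it is enough to find a second CDC of $G$ with this trace.

Write $p_{ij}$ for the path with ends $i,j$, and write arcs of $C$ in brackets. The table lists all possibilities for $\Lambda$ up to rotation of $C$.

| $\Lambda$ | Edges $e$ used | Cycles completing the trace |
|---|---|---|
| 1234 | 12, 23 | $p_{14}\cup p_{23}\cup[12]\cup[34]$; $\ p_{12}\cup p_{34}\cup[23]\cup[41]$; $\ C$ |
| 1243 | 12 | $p_{13}\cup p_{24}\cup[12]\cup[34]$; $\ p_{12}\cup[2341]$; $\ p_{34}\cup[4123]$ |
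| 12345 | 23, 34 | $p_{12}\cup p_{34}\cup[23]\cup[451]$; $\ p_{23}\cup p_{45}\cup[34]\cup[512]$; $\ p_{15}\cup[12345]$ |
| 12354 | 45 | $p_{14}\cup p_{35}\cup[34]\cup[51]$; $\ p_{12}\cup[12]$; $\ p_{23}\cup[23]$; $\ p_{45}\cup[45]$; $\ C$ |
| 13425 | 34 | $p_{13}\cup p_{24}\cup[23]\cup[451]$; $\ p_{15}\cup[12345]$; $\ p_{25}\cup[512]$; $\ p_{34}\cup[34]$ |
| 13524 | 34 | $p_{14}\cup p_{35}\cup[123]\cup[45]$; $\ p_{13}\cup[3451]$; $\ p_{25}\cup[512]$; $\ p_{24}\cup[234]$ |

Whenever a listed cycle contains two paths, those paths are paired across an indicated edge $e$ in the CDC of $G_e$. They are therefore disjoint. Each row covers every edge of $C$ twice and has a cycle containing two paths, so it differs from the CDC constructed above. Hence $N\ge2$. ∎

### Girth at least six

**Lemma 7.** *If a connected cubic graph of girth at least 6 has a CDC $\mathcal C$ with $g(\mathcal C)=g$, then $19L\ge n/2+14-26g$.*

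*Proof.* For $A\in\mathcal C$ put $x(A)=|A|-6\ge0$. Then
$$\sum_Ax(A)=3n-6c=6g-12,$$
so $g\ge2$. Let $\rho$ be the largest number of pairwise disjoint closed neighbourhoods in $D=D(\mathcal C)$.

*A lower bound on $\rho$.* Fix $A$. For an edge $e$ of $A$, let $B_e$ be the other member containing $e$. For a vertex $v$ of $A$, let $h_v$ be the edge at $v$ outside $A$. Let $F_v$ be the member that passes through the other end of $h_v$ and avoids $h_v$.

For $e=uv$, the five consecutive edges of $B_e$ centred at $e$ are shared with $A$, with two members of the form $B_{e'}$, and with $F_u$ and $F_v$. So the ball of radius 2 about $A$ in $D$ has size at most
$$1+2|A|+\sum_{e\in A}(|B_e|-5)=19+y(A),\qquad\text{where } y(A)=3x(A)+\sum_{e\in A}x(B_e).$$

The Caro–Wei bound states that a graph has an independent set of size at least $\sum_v1/(1+\deg v)$. Apply it to the square of $D$. The function $\psi(y)=y/(19+y)$ is subadditive, and each $B\in\mathcal C$ occurs as some $B_e$ exactly $6+x(B)$ times. Hence
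$$19\rho\ge c-\sum_A\psi(y(A))\ge c-\sum_B(9+x(B))\,\psi(x(B))\ge c-\sum_Bx(B)=\frac n2+14-7g.$$

*Independent modifications.* It remains to show that $L\ge\rho-g$, and we may assume $\rho>g$. By additivity, at least $\rho-g$ of the disjoint neighbourhoods $N[A]$ induce planar graphs. For each such $A$, the graph induced on $N(A)$ is outerplanar and hence 3-colourable.

Let $U_1,U_2,U_3$ be the unions of the cycles in the three colour classes. Replace the members of $N[A]$ by the cycles of $U_1\triangle A$, $U_2\triangle A$ and $U_3\triangle A$. This preserves the multiplicity of every edge. (It is a form of the exchanges used in [HS1, JSZ].) The neighbourhoods are disjoint, so any set of these replacements can be made simultaneously.

Since $\rho\ge2$, the cycle $A$ is not Hamiltonian. So some edge $h=vw$ has $v\in V(A)$ and $w\notin V(A)$. Both members through $h$ belong to $N(A)$. The replacement at $A$ interchanges their continuations at $v$ and keeps those at $w$, and no other replacement affects them. Different sets of replacements therefore give different CDCs. ∎

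### Proof of Theorem 2

**(a)** We use induction on $n$. Three parallel edges have one CDC, and $K_4$ has two. By (7) and (8), we may assume that $G$ is 3-edge-connected, has no nontrivial 3-edge-cut, and has $n\ge6$. It is then simple and triangle-free.

Suppose $G$ has a cycle of length 4 or 5, which is necessarily induced. Each $G_e$ is connected and bridgeless, because no cut of size at most 3 contains two nonadjacent edges. Suppressing its four vertices of degree 2 gives a cubic graph on $n-4$ vertices. By Lemma 6,
$$\nu(G)\ge\tfrac54\,2^{(n-6)/129}\ge2^{(n-2)/129}.$$

Otherwise the girth is at least 6. Proposition 5 gives a CDC with $g\le7L/4$. Lemma 7 then gives $19L\ge n/2-\frac{91}{2}L$, that is, $129L\ge n$.

**(b)** We use the Alon–Füredi theorem [AF]. It states that a polynomial of degree at most $d$ that does not vanish identically on a grid $S^r$ is nonzero at no fewer than $\min\prod y_i$ points of the grid. The minimum is over integers $1\le y_i\le|S|$ with $\sum y_i\ge r|S|-d$.

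Identify $\mathbb F_2^3$ with $\mathbb F_8$. A flow is determined by its values on the $r=n/2+1$ edges outside a spanning tree, and its values on the $n-1$ tree edges are linear forms in these. Apply the theorem to the product of the forms, with $S=\mathbb F_8\setminus\{0\}$. The 8-flow theorem supplies the nonvanishing hypothesis. Since $y\ge7^{(y-1)/6}$ for $1\le y\le7$, there are at least $7^{r-(n-1)/6}>7^{n/3}$ nowhere-zero flows.

We bound colourings as in [HS2]. Order the vertices so that each one after the first has an earlier neighbour. Each later vertex meets at most one new member of a given CDC, and that member has at most six available colours. So a CDC with $c$ members has at most $56\cdot6^{c-2}$ proper 8-colourings. Allowing for translations, it supports at most $7\cdot 6^{c-2}<6^c$ flows.

Girth at least 18 gives $c\le n/6$. By Lemma 4,
$$\nu(G)>7^{n/3}6^{-n/6}=(49/6)^{n/6}>2^{n/2}.\qquad∎$$

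## 5. General graphs

Two new difficulties arise. The dual of a CDC may be disconnected, and we can no longer eliminate short cycles. Lemma 8 deals with the first, and Lemmas 9 and 10 deal with the second.

### Covers with many components

**Lemma 8.** *If $G$ is simple and 3-connected and $p\ge2$, then $L\ge p^2/(5m)$.*

*Proof.* Take a CDC whose dual has $p$ components. Call the union of the cycles in a component a *piece*. The pieces are connected and bridgeless, and they partition $E$. In particular $p\le m/3$.

A *terminal* is a vertex lying in at least two pieces. Let $B$ be the bipartite incidence graph of pieces and terminals. Each piece has degree at least 3 in $B$, since $G$ is 3-connected and every piece has at least three vertices. Also $B$ is bridgeless, since the terminal on a bridge would be a cut vertex of $G$.

Call a piece *closed* in a CDC if each member of that CDC either lies in the piece or is edge-disjoint from it.

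*Claim. For every union $Y$ of cycles of $B$, there is a CDC of $G$ whose non-closed pieces are exactly the pieces in $Y$.*

Take disjoint copies of the pieces in $Y$, and a new vertex $v^*$ for each terminal $v$ in $Y$. For each edge $Qv$ of $Y$, join $v^*$ to the copy of $v$ in $Q$. This graph is bridgeless, so it has a CDC. Deleting the new edges turns each member into an even subgraph of $G$. Decompose these even subgraphs into cycles, and add the original cycles of the pieces outside $Y$. This gives a CDC of $G$ in which all pieces outside $Y$ are closed.

If a piece $Q$ in $Y$ were closed, each of our even subgraphs would meet $Q$ in an even subgraph. But a cycle through the new edge corresponding to $Qv$ contains exactly one edge of $Q$ at $v$. This proves the claim.

Call a piece *small* if it has at most $2m/p$ edges. At least $p/2$ pieces are small, and each has degree at most $2m/p$ in $B$. Let $J$ be a minimal set of small pieces that meets every cycle of $B$ passing through a small piece.

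By minimality, each $Q\in J$ lies on a cycle of $B$ containing no other member of $J$. Applying the claim to unions of these cycles gives $\nu(G)\ge2^{|J|}$.

Contract the 2-edge-connected components of $B-J$ to obtain a forest. The small pieces outside $J$ lie on no cycle of $B-J$, so they are distinct vertices of degree at least 3 in this forest. Hence the forest has at least $p/2-|J|$ leaves. Since $B$ is bridgeless, each leaf sends an edge to $J$. Thus $2m|J|/p\ge p/2-|J|$, and
$$|J|\ge\frac{p^2}{4m+2p}\ge\frac{p^2}{5m}.\qquad∎$$

### Covers of small genus

A *plane* in a binary vector space is a coset of a two-dimensional subspace.

**Lemma 9.** *There is an absolute constant $0<\delta\le1$ with the following property. Let $D$ be a simple 8-colourable graph with $c$ vertices and $\operatorname{eg}(D)\le\gamma$. Then $D$ has a proper colouring by $\mathbb F_2^4$ and an independent set $I$ with $|I|\ge\delta c-6\gamma$, such that for each $A\in I$ the colours on $N[A]$ lie in a plane.*

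*Proof.* If $6\gamma>c$, take $I=\emptyset$. Otherwise the degrees of $D$ sum to at most $7c$.

Put $\Delta_0=28$ and $\Delta_{i+1}=280\Delta_i^3$. For some $0\le i\le27$, the degrees lying in $(\Delta_i,\Delta_{i+1}]$ sum to at most $c/4$. Write $\Delta=\Delta_i$. Call a vertex *low* if its degree is at most $\Delta$, *high* if its degree exceeds $\Delta_{i+1}$, and *medium* otherwise. The set $S$ of high vertices has size at most $c/(40\Delta^3)$.

At least $3c/4$ vertices are low, and at least $c/2$ of these have no medium neighbour. Among the latter, greedily choose a set $I_0$ of at least $c/(4\Delta^3)$ vertices at pairwise distance at least 4 in the subgraph induced by the low vertices.

For $A\in I_0$, let $U_A$ consist of $A$ and its low neighbours. These sets are connected, pairwise disjoint and pairwise nonadjacent. Let $S_A$ be the set of high vertices with a neighbour in $U_A$. Then $N[A]\subseteq U_A\cup S_A$.

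We discard members of $I_0$ in three steps.

1. Discard every $A$ with $|S_A|\ge3$. If there are $q$ of them, contracting their sets $U_A$ gives a simple bipartite minor with $q+|S|$ vertices and at least $3q$ edges. So $q\le2|S|+2\gamma$.
2. For each two-element set that occurs as some $S_A$, discard one such $A$. Contracting its set $U_A$ creates an edge joining that pair. These edges form a simple minor on $S$, so at most $3|S|+3\gamma$ members are discarded.
3. For each remaining $A$, let $K_A$ be the graph induced on $U_A\cup S_A$, with the two vertices of $S_A$ made adjacent if $|S_A|=2$. By step 2, the union of these graphs is a minor of $D$. Each shares at most two vertices with the union of the others. By additivity, at most $\gamma$ of them are nonplanar. Discard those.

The remaining set $I$ is independent, and
$$|I|\ge\frac{c}{4\Delta^3}-5|S|-6\gamma\ge\frac{c}{8\Delta^3}-6\gamma.$$
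So we may take $\delta=1/(8\Delta_{27}^3)$.

Start with a proper colouring of $D$ by $\mathbb F_2^3$. For each $A\in I$ we recolour $U_A$ as follows. If $S_A$ consists of two vertices of the same colour, contract the edge between them in $K_A$. Now $K_A$ is planar and has at most two high vertices. If there are two, they are adjacent and have different colours.

The closed neighbourhood of $A$ in $K_A$ is 4-colourable, because its open neighbourhood is outerplanar. Choose a plane in $\mathbb F_2^3$ that contains the colours of the high vertices in this neighbourhood and avoids the colours of the other high vertices of $K_A$. This is possible because at most two colours are involved. Colour the closed neighbourhood properly with this plane, naming the colours so that high vertices keep theirs.

Finally append a fourth coordinate. It equals 0 on $S\cup\bigcup_{A\in I}U_A$ and 1 elsewhere. The resulting colouring is proper and has the required property. ∎

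Suppose $D(\mathcal C)$ is properly coloured and the colours on $N[A]$ lie in a plane $\Pi$. To *flip* the corresponding labelled cover at $A$, replace $P_e$ by $\Pi\setminus P_e$ for every edge $e$ of $A$. This adds $A$, modulo 2, to four colour classes, so the result is again a labelled cover. Its flow is unchanged, since the elements of $\Pi$ sum to zero.

**Lemma 10.** *If a CDC $\mathcal C$ has $c$ members and an 8-colourable dual, then $L\ge\delta c-6g(\mathcal C)-10p$.*

*Proof.* By (2), we may apply Lemma 9 with $\gamma=g(\mathcal C)+p$. The cycles in $I$ are edge-disjoint. Flipping arbitrary subsets of them gives $2^{|I|}$ different $\mathbb F_2^4$-covers with the same flow. By (3), $\nu(G)\ge2^{|I|}/16^p$. ∎

### Proof of Theorem 1

**Simple 3-connected graphs.** Take the CDC given by Proposition 5. It has $g\le2L+p$. Since $m-n\ge m/3$, equation (1) gives $c\ge m/3-g$. Lemma 8 gives $p\le1+\sqrt{5mL}$. By Lemma 10,
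$$\frac{\delta m}{3}\le L+7g+10p\le15L+17p\le15L+17+17\sqrt{5mL}.$$
So $L/m$ is bounded below by a positive absolute constant once $m$ is large.

To include the finitely many remaining graphs, we show that $\nu(G)\ge2$ always holds. Suppose $\nu(G)=1$. Then $p=1$ by Lemma 8, and $g=0$ by Proposition 5. By (2), $G$ is a plane graph and its CDC consists of the face boundaries. The dual $D$ is therefore planar and 3-connected.

Choose a vertex $A$ of $D$. Colour $N[A]$ properly with a plane of a large binary vector space, using three colours on $N(A)$. Give all other vertices distinct new colours. Flipping at $A$ gives another labelled cover with the same flow. As $\nu(G)=p=1$, it must be a translate of the first by some $t\ne0$. Every edge outside $A$ then has flow value $t$. So the connected graph $D-A$ uses only two colours, a contradiction.

Thus there is an absolute constant $\varepsilon_0>0$ with $L\ge\varepsilon_0m$ for all simple 3-connected graphs.

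**2-connected graphs.** By Tutte's decomposition theorem [T], $G$ is built by 2-sums, arranged in a tree, from parts $G_1,\dots,G_N$. Each part is a triangle, a bond of three parallel edges, or a simple 3-connected graph. Here a 2-sum identifies an edge of each of two graphs and then deletes it.

The quantity $m-n$ is additive under 2-sums. Let $b$ be the number of bonds, and let $s$ be the sum of $m_i-n_i$ over the 3-connected parts. Then $m-n=b+s$.

Choose a CDC of each part. At each 2-sum, pair the two members through the identified edge on one side with the two on the other side, and merge each pair. This gives a CDC of $G$, from which the chosen CDCs of the parts can be recovered. Hence
$$L\ge\varepsilon_0s.\tag{9}$$

Now fix the CDCs of the parts, and distinguish the two copies of each repeated cycle. There are $2^{N-1}$ choices of pairings. Two choices give the same CDC only if they differ by interchanging copies of repeated cycles within the parts.

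A triangle has one repeated cycle, and a bond of three edges has none. A 3-connected part has at most $m_i/3\le m_i-n_i$, since different repeated cycles are edge-disjoint. Therefore
$$L\ge b-1-s=m-n-1-2s.\tag{10}$$
Together, (9) and (10) give $(1+2/\varepsilon_0)L\ge m-n-1$. ∎

## 6. Small covers

A CDC of a connected cubic graph has at most $n/2$ members exactly when $g\ge2$.

**Lemma 11.** *A simple 3-connected cubic graph on $n$ vertices has $O(n)$ CDCs with $g\le1$.*

*Proof.* Fix one such CDC $\mathcal C_0$, if any exists. Its dual embeds in the projective plane, so it is 5-degenerate and has $O(n)$ cliques.

Any CDC $\mathcal C$ with $g\le1$ is the set of faces of an embedding in the sphere or projective plane. We have $R(\mathcal C)=\ker h$, where $h\in Z^*$ takes the value 1 on a cycle exactly when that cycle is noncontractible. Any two noncontractible cycles meet, and hence share an edge. So the members of $\mathcal C_0$ on which $h=1$ form a clique of $D(\mathcal C_0)$. This clique determines $h$ on $R(\mathcal C_0)$, which has codimension at most 1. There are therefore $O(n)$ possibilities for $R(\mathcal C)$.

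It remains to show that at most two of these CDCs have a given span $R$. Fix one, $\mathcal C$, and let $\mathcal C'$ be any CDC with the same span. Let $X$ be the set of edges $e$ at which $\mathcal C$ and $\mathcal C'$ pair the other edges at the two ends of $e$ differently. The set $X$ determines $\mathcal C'$.

Let $y\in R$. Writing $y$ as a sum of members of $\mathcal C$ labels each member by 0 or 1, and hence labels each pair of adjacent edges. Doing the same with $\mathcal C'$ gives a second labelling. At a vertex $v$, the set $y$ determines the three labels up to a common additive constant. So the two labellings differ at $v$ by a constant $t_v$. For an edge $uv$, we have $t_u\ne t_v$ exactly when $uv\in X\cap y$. Thus $X\cap y$ is an edge cut.

It follows that the symmetric bilinear form $(y,z)\mapsto|X\cap y\cap z|\bmod2$ on $Z$ factors through $Z/R$. There are at most two such forms. The form determines $X$, because by Menger's theorem each edge is the only common edge of some two cycles. ∎

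**Proof of Theorem 3.** For a simple 3-connected cubic graph other than $K_4$, the proportion of CDCs with $g\ge2$ is positive by [LYZ] and Lemma 4. By Lemma 11 and Theorem 2, it tends to 1 uniformly as $n\to\infty$. So it is always at least some constant $\beta_0\in(0,\frac12]$. Of the two CDCs of $K_4$, one has $g=1$.

Now suppose $G$ has a 2-edge-cut. Inside each side, choose a minimal vertex set with exactly two boundary edges. Complete these two sets to cubic graphs $Q_1,Q_2$ by adding one edge to each. By minimality they are 3-edge-connected. As $G$ is simple, they have at least four vertices, so they are simple and 3-connected.

By (7), applied once or twice, a uniformly random CDC $\mathcal C$ of $G$ induces independent uniformly random CDCs $\mathcal C_1,\mathcal C_2$ of $Q_1,Q_2$, and
$$g(\mathcal C)\ge g(\mathcal C_1)+g(\mathcal C_2).$$
With probability at least $\beta_0^2$, both terms on the right are positive. So $\beta=\beta_0^2$ works. ∎
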